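# Evolution of confined quantum scalar fields over exponentially long times

Claude

*Autonomous unpublished manuscript*

### The lifetime of the vacuum in vibrating cavities of any shape

**Abstract.** We study a confined scalar field whose walls and background metric oscillate periodically or quasi-periodically with small amplitude $\varepsilon$. First-order theory predicts that pair creation stays small away from resonances, but it applies only for times much shorter than $1/\varepsilon$. We prove that the total number of created particles remains $O(\varepsilon^2)$ for times up to $\exp(c\,\varepsilon^{-a})$. This holds in $N$ spatial dimensions, for almost every choice of $d$ driving frequencies and every $a<1/(2N+d)$. The cavity may have any Lipschitz shape, with Dirichlet, Neumann or Robin conditions, and no synchronous gauge is needed. More precisely, the lifetime of the vacuum is exponential in the lowest order at which a sum resonance occurs with relative detuning of order $\varepsilon$. We show that this law is optimal, up to constants, among quadratic perturbations. We apply it to the Dynamical Casimir Effect and to a rigid cavity in a gravitational wave.

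## 1 Introduction

A quantum field in a cavity responds to the motion of the walls and to changes of the geometry by mixing its modes and by creating particles. This underlies the Dynamical Casimir Effect [3] and proposals to detect gravitational waves with trapped fields [4]. The perturbations are weak and act for many periods, so one needs to know what the field does over long times.

Barbado, Báez-Camargo and Fuentes [1,2] developed a general method for such problems. In [2] they derive a differential equation for the transformation between mode bases with moving walls in a synchronous gauge, and solve it to first order in the amplitude $\varepsilon$. They find that a coefficient $\beta_{nm}$ remains of order $\varepsilon$ unless the driving frequency $\Omega$ equals $\omega_n+\omega_m$. The calculation is formal, treats each coefficient separately, and is restricted to durations $T$ with $\Omega T\ll1/\varepsilon$. Averaging and multiple-scale methods [5,6], also formal, reach $\Omega T\sim\varepsilon^{-2}$ in rectangular cavities.

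Longer times raise three difficulties. Higher harmonics of the drive produce resonances that are generally dense. The perturbation contains as many derivatives as the wave operator, so it is not small on high modes. Finally, in more than one dimension the differences $\omega_n-\omega_m$ are typically dense, so resonant mode mixing cannot be tuned away.

For finitely many oscillators, the theory of Krein, Gel'fand and Lidskii shows that only sums of frequencies cause instability [7]. For fields, the closest rigorous results concern one spatial dimension. A massless field between moving mirrors reduces to a circle map [8]. Berti, Feola, Procesi and Terracina [9] prove stability for all times on the circle under second-order quasi-periodic perturbations, assuming parity and reversibility, for a large set of frequencies that depends on the perturbation; see also [10]. In higher dimensions, reducibility is known for special geometries and perturbations, as in [11]. These works control higher Sobolev norms, which we do not. We know of no earlier bound on particle creation beyond power-law times for a general cavity.

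Here we prove such a bound. It covers all modes at once, needs no condition on frequency differences, and comes with a matching lower bound. Its form is that of Nekhoroshev's theorem [12] and of prethermalisation estimates [13]. The proof separates positive from negative frequencies by filters acting on time alone. It borrows the inversion of operators on a frequency lattice from [14,15], and exponential weights from [16].

Sect. 2 sets up the problem and Sect. 3 constructs the method. Sect. 4 contains the two main results and the examples, and Sect. 5 concludes. The proofs are in Appendices A–F.

## 2 Preliminaries

### 2.1 Statement of the problem

We use coordinates that move with the walls. The cavity is then $\mathbb R\times\Sigma$, where $\Sigma$ is a compact $N$-dimensional manifold with Lipschitz, possibly empty, boundary. The action is

$$
-\tfrac12\int\sqrt{-g}\,\big[g^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi+(m_0^2+\xi \mathcal R)\phi^2\big]-\tfrac12\int_{\rm walls}\kappa\,\phi^2 ,
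$$

with mass $m_0$, scalar curvature $\mathcal R$ and bounded $\kappa$. Lapse and shift are allowed. The field takes values in $V=H^1_0(\Sigma)$ for Dirichlet conditions, and in $V=H^1(\Sigma)$ for Neumann ($\kappa=0$) or Robin conditions.

The unperturbed metric is static, $-a_0(x)^2dt^2+h^0$. Let $H=L^2(\Sigma,\sqrt{h^0}/a_0)$, with the *bilinear* pairing $\langle\cdot,\cdot\rangle$. The static problem defines an operator $\omega^2$, with real orthonormal eigenfunctions $e_n$ and frequencies $\omega_n\asymp n^{1/N}$. We norm $V$ by $\|\omega u\|$ and its dual $V'$ by $\|\omega^{-1}u\|$.

The perturbed Lagrangian has the form

$$
\tfrac12\langle\dot\phi,(1+\mathsf m)\dot\phi\rangle+\langle\dot\phi,\mathsf b\phi\rangle-\tfrac12\langle\phi,(\omega^2+\mathsf a)\phi\rangle , \tag{1}
$$

where $\mathsf m,\mathsf b,\mathsf a$ are real and time dependent, and $\mathsf m,\mathsf a$ are symmetric. They come from $g^{00}$, from $g^{0i}$ and from the remaining terms, respectively. The field equation is $P\phi=0$, with

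$$
P=\partial_t^2+\omega^2+W,\qquad W=\partial_t\,\mathsf m\,\partial_t+\partial_t\,\mathsf b-\mathsf b^{T}\partial_t+\mathsf a . \tag{2}
$$

We call $w=(\mathsf m,\mathsf b,\mathsf a)$ the *drive*, and set

$$|w|=\|\mathsf m\|_{H\to H}+\|\mathsf b\|_{V\to H}+\|\mathsf a\|_{V\to V'}.$$

Only these norms will matter, so we allow any operators of this type. For $k\in\mathbb Z^d$ we write $|k|=\sum|k_i|$. We impose three conditions.

**A.** The lowest frequency $\omega_1$ is positive.

**B.** The drive is smooth, vanishes outside $[-1,T+1]$, and satisfies $|\partial_t^rw|\le c_r\varepsilon$ for all $r\geq0$. On $[0,T]$ it coincides with

$$
w^\infty(t)=\sum_{k\in\mathbb Z^d}w_k\,e^{-ik\cdot\Omega t},\qquad \sum_ke^{\rho|k|}|w_k|\le\varepsilon , \tag{3}
$$

for fixed $\Omega\in\mathbb R^d\setminus\{0\}$ and $\rho>0$.

**C.** The relative detuning up to order $K$,

$$
\delta(K):=\inf_{n,m,\ |k|\le K}\Big|1-\frac{k\cdot\Omega}{\omega_n+\omega_m}\Big| , \tag{4}
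$$

satisfies $\delta(K)\ge\gamma K^{-\tau}$ for all $K\ge1$ and some $\gamma,\tau>0$.

The function $\delta$ is non-increasing, with $\delta(0)=1$ and $\delta(K)\to0$. Condition C does not involve $\varepsilon$ or the drive. For each cavity and each $\tau>2N+d$, it holds for almost every $\Omega$ (Appendix F).

Constants $C,c>0$ may depend on the static cavity, on $\Omega,\rho,\gamma,\tau,c_r$, and on the order of any derivative being estimated. They never depend on $\varepsilon$ or $T$. We always take $\varepsilon$ small.

### 2.2 One-particle space and Bogoliubov coefficients

For any curve $\phi(t)$, let $\pi_\phi=(1+\mathsf m)\dot\phi+\mathsf b\phi$. The form $\sigma_t(\psi,\phi)=\langle\psi,\pi_\phi\rangle-\langle\pi_\psi,\phi\rangle$ obeys

$$
\frac{d}{dt}\sigma_t(\psi,\phi)=\langle\psi,P\phi\rangle-\langle P\psi,\phi\rangle . \tag{5}
$$

Let $\mathcal K$ be the space of data $(\phi,\pi)$ with squared norm $\|\omega^{1/2}\phi\|^2+\|\omega^{-1/2}\pi\|^2$, and let $U(t,s)$ be the evolution on it. The static modes $u_n=(2\omega_n)^{-1/2}e_ne^{-i\omega_nt}$ and their conjugates give an orthonormal basis of $\mathcal K$. They satisfy $\sigma(u_m,u_n)=0$ and $\sigma(u_m,\bar u_n)=i\delta_{mn}$.

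Let $\phi_n$ be the solution equal to $u_n$ for $t\le-1$, and $\psi_m$ the solution equal to $u_m$ for $t\ge T+1$. At late times

$$
\phi_n=\sum_m(\alpha_{nm}u_m+\beta_{nm}\bar u_m),\qquad\text{so}\qquad \sigma(\psi_m,\phi_n)=i\beta_{nm}.
$$

We write $S$ for the full Bogoliubov matrix. Since $\|\alpha\|^2=1+\|\beta\|^2$, we have $\|S\|\le1+2\|\beta\|$. The number of particles created from the vacuum is

$$\mathcal N=\|\beta\|_2^2\le\|\beta\|_1^2,$$

where $\|\cdot\|_2$ and $\|\cdot\|_1$ are the Hilbert–Schmidt and trace norms.

In the proofs we restrict (1) to finitely many modes $e_1,\dots,e_{n_*}$. This does not increase $|w|$, and it makes all solutions smooth and bounded with all their derivatives. No constant will depend on $n_*$. Appendix A removes the truncation.

## 3 Construction of the method

### 3.1 An exact formula for the coefficients

Let $D=i\partial_t$. Then $g(D)$ multiplies $e^{-i\nu t}$ by $g(\nu)$ and acts by convolution with $\check g(t)=(2\pi)^{-1}\int g(\nu)e^{-i\nu t}d\nu$.

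A *filter* is a smooth function $\chi$ that equals $1$ at every $\omega_n$ and near $+\infty$, and equals $0$ at every $-\omega_n$ and near $-\infty$. The distribution $\check\chi$ decays rapidly away from the origin, so $\chi(D)$ acts on our solutions.

Suppose that $X\phi$ coincides with $\chi(D)\phi$ for large $|t|$. As $t\to-\infty$, $X\phi_n$ approaches $\phi_n$, so $\sigma_t(\psi_m,X\phi_n)\to i\beta_{nm}$. As $t\to+\infty$, it approaches the positive-frequency part of $\phi_n$, so $\sigma_t(\psi_m,X\phi_n)\to0$. Integrating (5) gives

$$
\beta_{nm}=i\int dt\,\langle\psi_m,PX\phi_n\rangle . \tag{6}
$$

For $X=\chi(D)$ we have $PX\phi_n=[W,\chi(D)]\phi_n$. Replacing the exact modes by static ones then gives $i\int\langle u_m,Wu_n\rangle\,dt$, the counterpart of the first-order formula of [2]. We shall instead keep the exact modes and use the freedom in $X$.

### 3.2 Filters adapted to the drive

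The frequencies reached from the static spectrum in at most $L$ steps of the drive, with a margin $\delta$, form the sets

$$
\mathcal S_\pm(L,\delta)=\big\{\nu:\ |\nu+k\cdot\Omega\mp\omega_n|\le\tfrac14\delta\,\omega_n\ \text{ for some } n \text{ and some } |k|\le L\big\}.
$$

Let $L_0=\lceil2\ln4/\rho\rceil$, and for $j\ge0$ put

$$
L_j=L_0(j+1),\qquad\delta_j=\delta(4L_j),\qquad\nu^*_j=2L_j\max_i|\Omega_i|+\omega_1 .
$$

By (4), points of $\mathcal S_+(2L_j,\delta_j)$ and $\mathcal S_-(2L_j,\delta_j)$ are at least $\frac34\delta_j(\omega_n+\omega_m)$ apart. Also $\mathcal S_-(2L_j,\delta_j)$ lies below $\nu_j^*-\omega_1$. Hence the set

$$\mathcal S_+(2L_j,\delta_j)\cup[\nu_j^*,\infty)$$

is at distance at least $\delta_j\omega_1$ from its reflection through $0$. Mollifying the indicator function of a neighbourhood of it gives a filter $\chi_j$ that equals $1$ on this set and $0$ on its reflection. By Condition C,

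$$
|\chi_j^{(r)}|\le C\delta_j^{-r}\le C(j+1)^{r\tau}. \tag{7}
$$

For $j\ge1$, the functions

$$
g_{j,k}(\nu)=\chi_j(\nu)-\chi_j(\nu+k\cdot\Omega)\quad(|k|\le L_j)\qquad\text{and}\qquad\chi_j-\chi_{j-1} \tag{8}
$$

are supported in $|\nu|\le Cj$ and vanish on both sets $\mathcal S_\pm(L_j,\delta_j)$. For the second function we use $L_j\le2L_{j-1}$ and $\delta_j\le\delta_{j-1}$.

We use the filter $\chi_j$ at a distance of about $2^j$ from the ends of $[0,T]$. Let $f$ be a smooth step, equal to $0$ for $t\le0$ and to $1$ for $t\ge1$. Set $h_0=1$ and $h_j(t)=f(t-2^j)f(T-2^j-t)$ for $j\ge1$, and define

$$
X=\chi_0(D)+\sum_{j\ge1}h_j\,(\chi_j-\chi_{j-1})(D).
$$

Only terms with $2^{j+1}<T$ occur in the sum. For every solution $\phi$,

$$
PX\phi=\sum_{j\ge0}(h_j-h_{j+1})\,[W,\chi_j(D)]\phi+\sum_{j\ge1}[P,h_j]\,(\chi_j-\chi_{j-1})(D)\phi . \tag{9}
$$

### 3.3 Estimates

Put $B=\sup_{t,s}\|U(t,s)\|_{\mathcal K\to\mathcal K}$. The first lemma, proved in Appendix B, performs the sum over modes.

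**Lemma 1.** *Let $G(t,s):V\to V'$ be a smooth kernel, and let*

$$[G]:=\iint dt\,ds\max_{a,b\le2N+1}\|\partial_t^a\partial_s^bG(t,s)\|$$

*be finite. Then the matrix $\iint\langle\psi_m(t),G(t,s)\phi_n(s)\rangle\,dt\,ds$ has trace norm at most $CB^2[G]$.*

We call a smooth kernel *$j$-small* if, for all $a$ and $b$,

$$
\|\partial_t^a\partial_s^bG(t,s)\|\le C\varepsilon\,j^C\,\frac{4^{-j}+\mathbf 1_{s\notin(0,T)}}{(1+|t-s|)^{3}} . \tag{10}
$$

The second lemma, proved in Appendix C, says that solutions have very little content at the frequencies selected by (8).

**Lemma 2.** *Let $j\ge1$ and $\delta_j\ge36\varepsilon$. Let $g$ be one of the functions (8). There is a $j$-small kernel $G(t,s):V\to V$ such that $g(D)\phi(t)=\int G(t,s)\phi(s)\,ds$ for every solution $\phi$.*

### 3.4 Physical interpretation

To create a pair, the drive must carry a wave from a positive frequency $\omega_n$ to a negative frequency $-\omega_m$ in steps $k\cdot\Omega$. If no sum resonance of low order is available, the wave must cross many frequencies at which the cavity does not respond. Lemma 2 shows that this crossing is exponentially suppressed.

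Mode mixing connects frequencies on which $\chi_j$ has the same value, so the filter does not detect it. This is why no condition on $\omega_n-\omega_m$ is needed.

## 4 Resonances and the lifetime of the vacuum

Define

$$
R(x)=\min\{K\in\mathbb N:\ \delta(K)<x\},\qquad T_\varepsilon=2^{\,R(36\varepsilon)/(4L_0)} . \tag{11}
$$

Thus $R(x)$ is the lowest order of a sum resonance with relative detuning below $x$. It is computed from the static spectrum alone. Condition C gives $R(x)\ge(\gamma/x)^{1/\tau}$ for $x\leq1$.

**Theorem 1.** *Under Conditions A–C there are $\varepsilon_0$ and $C$ such that, for all $\varepsilon\le\varepsilon_0$ and all $T\ge0$,*

$$
\|\beta\|_1\le\exp\!\big[C\varepsilon\,(1+T/T_\varepsilon)\big]-1 . \tag{12}
$$

*In particular,*

$$
\mathcal N\le C\varepsilon^2\quad\text{for all }T\le T_\varepsilon,\qquad\text{where } T_\varepsilon\ge\exp\big(c\,\varepsilon^{-1/\tau}\big). \tag{13}
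$$

*For almost every $\Omega$, the exponent $1/\tau$ can be any number below $1/(2N+d)$.*

The proof is in Appendix D. Since $\beta$ is Hilbert–Schmidt, $S$ is unitarily implemented on Fock space [17].

The theorem also controls excited states. Apply the triangle inequality to $a^{\rm out}=\alpha^Ta+\beta^\dagger a^\dagger$. For any state with finite mean particle number this gives

$$\sqrt{\mathcal N_{\rm out}}\le(\|\alpha\|+\|\beta\|)\sqrt{\mathcal N_{\rm in}}+\|\beta\|_2.$$

Together with the same inequality for $S^{-1}$, it yields

$$
\big|\sqrt{\mathcal N_{\rm out}}-\sqrt{\mathcal N_{\rm in}}\big|\le C\varepsilon\big(1+\sqrt{\mathcal N_{\rm in}}\big),\qquad T\le T_\varepsilon .
$$

The total particle number is therefore almost conserved, however strongly the modes mix.

The second result, proved in Appendix E, shows that $R$ is the right quantity.

**Theorem 2.** *Assume Conditions A and C. There are constants $c,C,c_r$ with the following properties, for every small $\varepsilon$.*

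*(i) Some drive satisfying Condition B creates $\mathcal N\ge1$ particles with $T\le\exp[C\,R(c\varepsilon)]$.*

*(ii) Let $N\ge2$, $a_0=1$ and $m_0=\xi=0$, with Dirichlet conditions. Then some spatially homogeneous change of the metric satisfying Condition B creates $\mathcal N\ge1$ particles with $T\le\exp(C/\varepsilon)$.*

Let $T_*(\varepsilon)$ be the infimum of the durations for which a drive satisfying Condition B creates one particle. The two theorems give

$$
c\,R(36\varepsilon)\ \le\ \ln T_*(\varepsilon)\ \le\ C\,R(c\varepsilon). \tag{14}
$$

### 4.1 Example: Dynamical Casimir effect

Take a minimally coupled field in Minkowski spacetime, in a cavity satisfying Condition A. Deform the cavity by $x\mapsto x+\varepsilon\zeta(t,x)$. Here $\zeta$ and its time derivatives are Lipschitz in $x$, with bounds independent of $T$. The displacement is a fixed trigonometric polynomial in the phases $\Omega_it$ on $[0,T]$, and vanishes outside $[-1,T+1]$.

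With $J=1+\varepsilon\,\partial_x\zeta$ and $v=\varepsilon J^{-1}\dot\zeta$, the Lagrangian is

$$
\tfrac12\int_\Sigma\det J\,\big[(\dot\phi-v\cdot\nabla\phi)^2-|J^{-T}\nabla\phi|^2-m_0^2\phi^2\big]\,d^Nx . \tag{15}
$$

Its coefficients are rational functions of $\varepsilon\partial_x\zeta$ and $\varepsilon\dot\zeta$, and the weighted norm in (3) is submultiplicative. Hence Condition B holds with $\varepsilon$ replaced by $C\varepsilon$. This includes the one-wall, breathing and shaking motions of [2].

For a three-dimensional cavity vibrating at one frequency, we conclude that $\mathcal N=O(\varepsilon^2)$ up to times $\exp(c\,\varepsilon^{-a})$, for almost every frequency and every $a<1/7$.

### 4.2 Example: rigid cavity in a gravitational wave

The metric used in [2] is $-dt^2+a_x^2dx^2+a_y^2dy^2+dz^2$, with $a_{x,y}^2=1\pm\varepsilon\sin\Omega t$. We switch it on and off smoothly. Rigid walls are at rest in the coordinates $(\tilde x,\tilde y,z)=(a_xx,a_yy,z)$, which are not synchronous. There the Lagrangian is (15) with

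$$J=1,\qquad v=-(\tilde x\,\dot a_x/a_x,\ \tilde y\,\dot a_y/a_y,\ 0).$$

Theorem 1 therefore applies to a rigid cavity of any shape.

Condition C can sometimes be checked by hand. Take a massless Dirichlet field in a cube of side $\ell$, and $\Omega=2^{1/3}\pi/\ell$. The frequencies are $\pi\sqrt p/\ell$ with $p$ an integer. The number

$$z=\sqrt p+\sqrt q-2^{1/3}k$$

is an algebraic integer of degree at most $12$. It is non-zero, because $2^{1/3}$ has degree $3$ and $\mathbb Q(\sqrt p,\sqrt q)$ has degree dividing $4$.

The detuning is at least $1/2$ unless $\sqrt p+\sqrt q\le C|k|$. In that case all conjugates of $z$ have modulus at most $C|k|$. Their product is a non-zero integer, so $|z|\ge c|k|^{-11}$. Thus $\tau=12$ is admissible, and $\mathcal N=O(\varepsilon^2)$ up to times $\exp(c\,\varepsilon^{-1/12})$.

## 5 Summary and conclusions

The first-order analysis of [2] indicates that pair creation requires a sum resonance. We have turned this into a theorem about the total particle number, with resonances of every order taken into account. For non-resonant frequencies, the range of validity grows from $T\ll1/\varepsilon$ to $T\le\exp(c\,\varepsilon^{-a})$, and the synchronous gauge is no longer required. Equation (14) determines the worst-case lifetime up to constants.

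Some questions remain open. The drive in Theorem 2(i) is in general non-local in space. For changes of the metric we have proved only the weaker upper bound in Theorem 2(ii). We do not bound the energy, which mode mixing may increase, and we do not treat exactly resonant frequencies. The constant $C$ in (12) has not been evaluated.

## Appendix A: Evolution and removal of the truncation

For real $\phi$, the energy $E=\frac12\langle\dot\phi,(1+\mathsf m)\dot\phi\rangle+\frac12\langle\phi,(\omega^2+\mathsf a)\phi\rangle$ is comparable to $\|\omega\phi\|^2+\|\pi_\phi\|^2$. It satisfies

$$
\dot E=\langle\dot\phi,P\phi\rangle-\tfrac12\langle\dot\phi,\dot{\mathsf m}\dot\phi\rangle-\langle\dot\phi,\dot{\mathsf b}\phi\rangle+\tfrac12\langle\phi,\dot{\mathsf a}\phi\rangle . \tag{A1}
$$

Hence $U(t,s)$ is uniformly bounded on $V\times H$ for $|t-s|\le1$. The conserved form $\sigma$ puts this space in duality with $H\times V'$, so the same bound holds there. Interpolation gives

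$$
\|U(t,s)\|_{\mathcal K\to\mathcal K}\le C_0,\qquad|t-s|\le1 . \tag{A2}
$$

The form $\sigma$ also puts $\mathcal K$ in isometric duality with itself, so $\|U(s,t)\|=\|U(t,s)\|$. The static evolution is unitary on $\mathcal K$.

Now fix $\varepsilon$, $T$ and $n$, and let $n_*\to\infty$. By (A1), the truncated $\phi_n$ have bounded energy on $[-2,T+2]$. A subsequence converges weakly to a finite-energy solution of the full equation that equals $u_n$ for $t\le-1$.

This solution is unique. Let $\phi$ be the difference of two such solutions, and let $J_\eta$ be a mollifier in time. Then

$$
PJ_\eta\phi=\partial_t\big([\mathsf m,J_\eta]\dot\phi+[\mathsf b,J_\eta]\phi\big)+\big([\mathsf a,J_\eta]\phi-[\mathsf b^T,J_\eta]\dot\phi\big).
$$

By Friedrichs' lemma, the first term tends to zero in $L^2_{\rm loc}(\mathbb R;H)$ and the second in $H^1_{\rm loc}(\mathbb R;V')$. Insert this in (A1) and integrate the second term by parts. Gronwall's inequality gives $\phi=0$.

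Consequently each truncated $\beta_{nm}$ converges to the exact one. The trace norm is lower semicontinuous under entrywise convergence, so upper bounds uniform in $n_*$ hold for the full field.

## Appendix B: Proof of Lemma 1

The operator $\mathsf A=\omega^2+\mathsf a:V\to V'$ is invertible, and $\mathsf A^{-1}$ has bounded time derivatives. The field equation can be written in two ways:

$$
\mathsf A\phi=\partial_t(\mathsf b^T\phi-\pi_\phi)-\dot{\mathsf b}^T\phi , \tag{B1}
$$

$$
\mathsf A\phi=-\partial_t^2\big((1+\mathsf m)\phi\big)+\partial_t\big((\dot{\mathsf m}-\mathsf b+\mathsf b^T)\phi\big)-\dot{\mathsf b}^T\phi . \tag{B2}
$$

Apply $\mathsf A^{-1}$ and use the Leibniz rule to move all time derivatives to the left. With $y=(\phi,\pi_\phi)$, this gives

$$
\phi=\sum_{a\le1}\partial_t^a(Y_a\,y),\qquad\phi=\sum_{a\le2}\partial_t^a(E_a\phi). \tag{B3}
$$

The operators $Y_a(t):\mathcal K\to V$ are bounded with all their derivatives, because $\mathcal K\subset H\times V'$.

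Every coefficient on the right of (B2), viewed as a map $V\to V'$, factors through one of the inclusions $V\subset H$ or $H\subset V'$. These have singular values $1/\omega_n\le Cn^{-1/N}$. So $E_a(t):V\to V$ and its derivatives are uniformly bounded in the Schatten class of order $2N$.

Iterate the second identity in (B3) $N$ times, then insert the first, again moving derivatives to the left. Hölder's inequality for Schatten classes gives

$$
\phi=\sum_{a\le2N+1}\partial_t^a(F_a\,y),\qquad\sup_t\|F_a(t)\|_{2}\le C ,
$$

with $F_a(t):\mathcal K\to V$ independent of the solution.

Use this representation for $\psi_m(t)$ and $\phi_n(s)$, and integrate by parts onto $G$. The maps sending $(z_n)\in\ell^2$ to the data of $\sum z_n\phi_n$ or of $\sum z_n\psi_n$ at any time have norm at most $B$. For each $(t,s)$, the integrand is thus a finite sum of products of $\partial_t^a\partial_s^bG$ with two Hilbert–Schmidt operators of norm at most $CB$. Integration proves the lemma. ∎

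## Appendix C: Proof of Lemma 2

Write $L=L_j$, $\delta=\delta_j$ and $\nu_k=\nu+k\cdot\Omega$. Let $P^\infty$ and $W^\infty$ be the operators (2) for the drive $w^\infty$. Then $W^\infty=\sum_ke^{-ik\cdot\Omega t}W_k(D)$, where

$$
W_k(\nu)=-\nu_k\nu\,\mathsf m_k-i\nu_k\mathsf b_k+i\nu\,\mathsf b_k^T+\mathsf a_k . \tag{C1}
$$

Acting on plane waves, one checks that

$$
e^{ik\cdot\Omega t}P^\infty=\sum_l\mathcal P_{kl}(D)\,e^{il\cdot\Omega t},\qquad\mathcal P_{kl}(\nu)=(\omega^2-\nu_k^2)\,\delta_{kl}+W_{k-l}(\nu_l). \tag{C2}
$$

**Inversion on a finite lattice.** Let $\mathcal P_L$ be the restriction of $\mathcal P$ to $|k|,|l|\le L$. For matrices of operators we use the submultiplicative norm

$$\|\mathcal M\|_\rho=\sup_k\sum_le^{\rho|k-l|}\|\mathcal M_{kl}\|.$$

Put $\Lambda_k=(\omega^2+\nu_k^2)^{1/2}$. Both $\omega\Lambda_k^{-1}$ and $\nu_k\Lambda_k^{-1}$ are contractions on $H$, so (C1) gives

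$$
\|\Lambda_k^{-1}W_{k-l}(\nu_l)\Lambda_l^{-1}\|\le2|w_{k-l}| .
$$

By (3), the matrix with these entries has $\rho$-norm at most $2\varepsilon$.

For $\nu$ in the support of $g$ and $|k|\le L$, we have $\big||\nu_k|-\omega_n\big|\ge\delta\omega_n/4$ for all $n$. Therefore

$$
\|\Lambda_k(\omega^2-\nu_k^2)^{-1}\Lambda_k\|\le\sup_n\frac{\omega_n+|\nu_k|}{\big|\omega_n-|\nu_k|\big|}\le1+\frac8\delta\le\frac9\delta .
$$

Since $18\varepsilon/\delta\le1/2$, the Neumann series for $\mathcal P_L^{-1}$ converges. Viewing its entries as maps $V'\to V$, we obtain $\|\mathcal P_L^{-1}\|_\rho\le18/\delta\le Cj^\tau$.

The $\nu$-derivatives of $\mathcal P_L$, with entries $V\to V'$, have $\rho$-norm at most $Cj$ on the support of $g$. Differentiating the inverse and using (7), we find that the multipliers

$$
q_k(\nu)=g(\nu)\,\big(\mathcal P_L(\nu)^{-1}\big)_{0k}
$$

are smooth, are supported in $|\nu|\le Cj$, and satisfy

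$$
\|\partial_\nu^rq_k\|_{V'\to V}\le Cj^Ce^{-\rho|k|}. \tag{C3}
$$

**The kernel.** Let $Q=\sum_{|k|\le L}q_k(D)e^{ik\cdot\Omega t}$. By (C2),

$$
QP^\infty=g(D)+\sum_{|l|>L}z_l(D)e^{il\cdot\Omega t},\qquad z_l(\nu)=\sum_{|k|\le L}q_k(\nu)W_{k-l}(\nu_l).
$$

A solution satisfies $P^\infty\phi=(W^\infty-W)\phi$. Hence

$$
g(D)\phi=Q\,(W^\infty-W)\phi-\sum_{|l|>L}z_l(D)\big(e^{il\cdot\Omega t}\phi\big). \tag{C4}
$$

By (C3), the kernel of $Q$ and its derivatives are bounded by $Cj^C(1+|t-s|)^{-3}$. The coefficients of $W^\infty-W$ vanish on $[0,T]$ and are $O(\varepsilon)$ with all their derivatives. After integration by parts in $s$, the first term of (C4) gives the second term of (10).

For $|l|>L$, equations (3) and (C3) give $\|\partial_\nu^rz_l\|_{V\to V}\le C\varepsilon|l|^Ce^{-\rho|l|}$. So the kernel of the sum in (C4), and each of its derivatives, is bounded by

$$C\varepsilon\,e^{-\rho L/2}(1+|t-s|)^{-3}.$$

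Our choice of $L_0$ gives $e^{-\rho L/2}\le4^{-j}$. This is the first term of (10). ∎

## Appendix D: Proof of Theorem 1

### D.1 A conditional bound

We first show that

$$
\|\beta\|_1\le C\varepsilon B^2\qquad\text{for }T\le T_\varepsilon . \tag{D1}
$$

Every $j\ge1$ occurring in (9) has $4L_j<4L_0\log_2T\le R(36\varepsilon)$. Thus $\delta_j\ge36\varepsilon$, and Lemma 2 applies. By (6) and Lemma 1, it suffices to represent (9) by a kernel with $[G]\le C\varepsilon$.

Let $\Delta(t)=\min(t,T-t)$. For a smooth operator-valued function $\mathsf c(t)$, the commutator $[\mathsf c,\chi_j(D)]$ has the kernel

$$
\big(\mathsf c(t)-\mathsf c(s)\big)\check\chi_j(t-s)=-i\,(\chi_j')^{\vee}(t-s)\int_0^1\dot{\mathsf c}\big(s+\theta(t-s)\big)\,d\theta . \tag{D2}
$$

This is smooth and decays rapidly in $t-s$, because $\chi_j'$ is smooth and compactly supported. The time derivatives in $W$ commute with $\chi_j(D)$ and only differentiate this kernel.

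**The term $j=0$.** By (D2), the kernel of $[W,\chi_0(D)]$ and its derivatives are bounded by $C\varepsilon(1+|t-s|)^{-3}$. They vanish when $t,s\le-1$ and when $t,s\ge T+1$. The factor $h_0-h_1$ is supported in $\Delta(t)\le3$. So this term contributes at most $C\varepsilon$ to $[G]$.

**The terms $j\ge1$.** For $t\in(0,T)$, split

$$
[W,\chi_j(D)]=[W-W^\infty,\chi_j(D)]+\sum_ke^{-ik\cdot\Omega t}\,W_k(D)\,g_{j,k}(D),
$$

where $g_{j,k}$ is defined by the formula in (8) for all $k$. Each part acts on solutions through a $j$-small kernel $V\to V'$:

- For the first commutator, this follows from (7) and (D2), since its kernel vanishes when $s\in(0,T)$.
- For $|k|\le L_j$, apply Lemma 2 to $g_{j,k}$. The remaining factor is a second-order operator in $t$ with coefficients of size at most $Cj^2|w_k|$.
- For $|k|>L_j$, the multiplier $W_kg_{j,k}$ is supported in $|\nu|\le C|k|$, and its derivatives are bounded by $C\varepsilon|k|^Ce^{-\rho|k|}$. Summing over $k$ gives the bound $C\varepsilon\,4^{-j}(1+|t-s|)^{-3}$.

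The operator $[P,h_j]$ is of first order in $t$, with bounded coefficients $V\to V'$. So Lemma 2 also gives a $j$-small kernel for $[P,h_j](\chi_j-\chi_{j-1})(D)$.

Both $h_j-h_{j+1}$ and the coefficients of $[P,h_j]$ are supported in

$$2^j\le\Delta(t)\le2^{j+1}+1,$$

a set of measure at most $C2^j$. For such $t$, any $s\notin(0,T)$ satisfies $|t-s|\ge2^j$. The integral of (10) over $s$ is then at most $C\varepsilon j^C4^{-j}$. Altogether,

$$
[G]\le C\varepsilon+C\varepsilon\sum_{j\ge1}j^C2^{-j}\le C\varepsilon ,
$$

which proves (D1).

### D.2 The bound on $B$

Let $T\le T_\varepsilon$, and let $B(\ell)$ be the supremum of $\|U(t,s)\|$ over $s,t\in[0,T]$ with $|t-s|\le\ell$.

Given such $s\le t$, consider the drive $w(t')f(t'-s+1)f(t+1-t')$. After a time translation it satisfies Condition B with duration $t-s$, and with the $c_r$ enlarged by fixed factors. We choose $C_0\ge1$ so that (A2) holds for all these drives.

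The propagators of this drive are bounded by $C_0^2B(\ell)$. Its Bogoliubov matrix therefore has norm at most $1+C\varepsilon B(\ell)^2$, by (D1). That matrix differs from $U(t,s)$ only by static evolution and by two factors that each span one unit of time. Hence

$$
B(\ell)\le C_0^2\big(1+C\varepsilon B(\ell)^2\big). \tag{D3}
$$

We also have $B(0)=1$ and $B(\ell+1)\le C_0B(\ell)$. Suppose $B(\ell)\le2C_0^2$. Then $B(\ell+1)\le2C_0^3$, and (D3) improves this to $B(\ell+1)\le2C_0^2$ provided that $4C\varepsilon C_0^6\le1$.

By induction $B(T)\le2C_0^2$, so $B\le2C_0^4$. With (D1) we obtain

$$
\|\beta\|_1\le C\varepsilon\qquad\text{for }T\le T_\varepsilon . \tag{D4}
$$

### D.3 Arbitrary durations

For $T>T_\varepsilon$, divide $[0,T]$ into $p=\lceil T/T_\varepsilon\rceil$ equal intervals, with interior endpoints $t_1,\dots,t_{p-1}$. Let $S_i$ be the Bogoliubov matrix of the drive cut off, as in D.2, at the interior endpoints of the $i$-th interval. Let $Z_i$ be that of the drive cut off on both sides of the single point $t_i$. The added switchings cancel in the product

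$$
S=S_pZ_{p-1}^{-1}S_{p-1}\cdots Z_1^{-1}S_1 .
$$

Let $\Pi$ project on positive frequencies, so that $\|[\Pi,S]\|_1=2\|\beta\|_1$. By (D4), each factor has norm at most $1+C\varepsilon$, and its commutator with $\Pi$ has trace norm at most $C\varepsilon$. The Leibniz rule gives

$$\|\beta\|_1\le C\varepsilon p\,(1+C\varepsilon)^{2p}\le e^{C'\varepsilon p}-1.$$

With Appendix A, this proves (12) and (13). The last assertion follows from Appendix F. ∎

## Appendix E: Proof of Theorem 2

Let $F(t)=f(t+1)f(T+1-t)$. By (A2),

$$
1+2\|\beta\|\ge\|S\|\ge C_0^{-2}\|U(T,0)\| . \tag{E1}
$$

**Part (i).** By (11), there are $n$, $m$ and $k$ with $|k|\le R(c\varepsilon)$ such that $\lambda=k\cdot\Omega/(\omega_n+\omega_m)$ satisfies $|\lambda-1|<c\varepsilon$.

Let $a_l=(2\omega_l)^{-1/2}\langle e_l,\omega_l\phi+i\pi\rangle$ and $\mathcal H_0=\sum\omega_l|a_l|^2$. Consider the classical Hamiltonian

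$$
\mathcal H=\mathcal H_0+F(t)\Big[(\lambda-1)\mathcal H_0+\mu\big(a_na_me^{ik\cdot\Omega t}+\text{c.c.}\big)\Big],\qquad\mu=c\,\varepsilon\,\omega_1e^{-\rho|k|}.
$$

Write it as $\frac12\langle\pi,(1+\mathsf p)\pi\rangle+\langle\pi,\mathsf q\phi\rangle+\frac12\langle\phi,(\omega^2+\mathsf r)\phi\rangle$. On $[0,T]$, the triple $(\mathsf p,\mathsf q,\mathsf r)$ has weighted norm (3) at most $Cc\varepsilon$. The Legendre transform is (1) with

$$
1+\mathsf m=(1+\mathsf p)^{-1},\qquad\mathsf b=-(1+\mathsf p)^{-1}\mathsf q,\qquad\mathsf a=\mathsf r-\mathsf q^T(1+\mathsf p)^{-1}\mathsf q .
$$

The weighted norm is submultiplicative, so (3) holds if $c$ is small. The bounds on time derivatives hold because $|k|^re^{-\rho|k|}$ is bounded in $k$.

On $[0,T]$, the variables $b_l=e^{i\lambda\omega_lt}a_l$ obey $\dot b_n=-i\mu\bar b_m$ and $\dot b_m=-i\mu\bar b_n$. If $n=m$, then $\mu$ is replaced by $2\mu$. In either case $\|U(T,0)\|\ge e^{\mu T}$.

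By (E1), $\mathcal N\ge\|\beta\|^2\ge1$ at $T=C/\mu\le C\varepsilon^{-1}e^{\rho R(c\varepsilon)}$. Condition C gives $\varepsilon^{-1}\le CR(c\varepsilon)^\tau$, so this time is at most $\exp[C\,R(c\varepsilon)]$.

**Part (ii).** For the metric $-s(t)^{2N}dt^2+s(t)^2h^0$ we have $\mathsf m=\mathsf b=0$ and $\mathsf a=(s^{2N-2}-1)\omega^2$.

Since $\omega_n\asymp n^{1/N}$, we can choose $\omega_n\in[C_1/\varepsilon,C_2/\varepsilon]$ with $C_1$ large. Next choose $|k|\le C/\varepsilon$ with $|k\cdot\Omega-2\omega_n|\le\max_i|\Omega_i|$. Put

$$
\lambda=\frac{k\cdot\Omega}{2\omega_n},\qquad\mu=c\,\varepsilon e^{-\rho|k|},\qquad s^{2N-2}=1+F(t)\big[\lambda^2(1+\mu\cos k\cdot\Omega t)-1\big].
$$

Condition B holds for $C_1$ large and $c$ small. On $[0,T]$, the amplitude $x$ of mode $n$ obeys

$$
\ddot x+\lambda^2\omega_n^2\,\big(1+\mu\cos2\lambda\omega_nt\big)\,x=0 .
$$

This is Mathieu's equation inside its first instability interval, with Floquet exponent $\frac14\mu\lambda\omega_n(1+O(\mu))$ [7]. That exponent is at least $e^{-C/\varepsilon}$. Taking $T$ to be a suitable whole number of periods in (E1) proves the claim. ∎

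## Appendix F: Condition C holds for almost every frequency

Let $\Omega$ range over a fixed ball, and let $\gamma\le1/2$. Fix $k\ne0$. The inequality

$$\Big|1-\frac{k\cdot\Omega}{\omega_n+\omega_m}\Big|<\gamma|k|^{-\tau}$$

requires $\omega_n+\omega_m\le C|k|$. This leaves at most $C|k|^{2N}$ pairs $(n,m)$, and each pair confines $\Omega$ to a slab of width at most $C\gamma|k|^{-\tau}$.

The total excluded measure is therefore at most $C\gamma\sum_{k\ne0}|k|^{2N-\tau}$. The sum converges for $\tau>2N+d$. Letting $\gamma\to0$ proves the claim. ∎

## References

1. L.C. Barbado, A.L. Báez-Camargo, I. Fuentes, *Evolution of confined quantum scalar fields in curved spacetime. Part I*, arXiv:1811.10507
2. L.C. Barbado, A.L. Báez-Camargo, I. Fuentes, *Evolution of confined quantum scalar fields in curved spacetime. Part II*, arXiv:2106.14923
3. G.T. Moore, J. Math. Phys. **11**, 2679 (1970)
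4. C. Sabín, D.E. Bruschi, M. Ahmadi, I. Fuentes, New J. Phys. **16**, 085003 (2014)
5. V.V. Dodonov, A.B. Klimov, Phys. Rev. A **53**, 2664 (1996)
6. M. Crocce, D.A.R. Dalvit, F.D. Mazzitelli, *Resonant photon creation in a three dimensional oscillating cavity*, arXiv:quant-ph/0012040
7. V.A. Yakubovich, V.M. Starzhinskii, *Linear Differential Equations with Periodic Coefficients* (Wiley, 1975)
8. R. de la Llave, N. Petrov, *Theory of circle maps and the problem of one-dimensional optical resonator with a periodically moving wall*, arXiv:physics/9810016
9. M. Berti, R. Feola, M. Procesi, S. Terracina, *Reducibility of Klein-Gordon equations with maximal order perturbations*, arXiv:2402.11377
10. A. Chatzikaleas, J. Smulevici, *Null coordinates for quasi-periodic (1+1)-dimensional wave operators on the circle with applications to reducibility*, arXiv:2502.04826
11. R. Montalto, *A reducibility result for a class of linear wave equations on $\mathbb T^d$*, arXiv:1702.06880
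12. N.N. Nekhoroshev, Russ. Math. Surv. **32**(6), 1 (1977)
13. D. Abanin, W. De Roeck, W.W. Ho, F. Huveneers, Commun. Math. Phys. **354**, 809 (2017)
14. W. Craig, C.E. Wayne, Commun. Pure Appl. Math. **46**, 1409 (1993)
15. J. Bourgain, J. Anal. Math. **77**, 315 (1999)
16. J.M. Combes, L. Thomas, Commun. Math. Phys. **34**, 251 (1973)
17. D. Shale, Trans. Am. Math. Soc. **103**, 149 (1962)
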